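\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\impl}{\supset}
\newcommand{\seq}[2]{#1\Rightarrow #2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\sol}[2]{\cS(\seq{#1}{#2})}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\gfp}{\mathsf{gfp}\,}
\newcommand{\interp}[2]{[\![#1]\!]_{#2}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\judge}[4]{#1\,\rfloor\,#2\vdash #3:#4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Equivalence Theorem\\ for Coinductive Proof Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite and infinite runs of proof search for a sequent of intuitionistic
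implicational logic can be gathered in one coinductive lambda-term with formal
sums, the full solution space. Esp\'{\i}rito Santo, Matthes and Pinto proved
that this term is the meaning of a finite, computable lambda-term with fixed
points, in which going round a cycle is interpreted by an operation called
decontraction. We give a shorter proof of their theorem, from their definitions
alone. It has two lemmas. The first says that decontraction acts correctly on a
solution space in the presence of arbitrary further hypotheses. In this form the
fact follows by unfolding the definitions once, and the theory of maximally
decontracted forests is no longer needed. The second is a pigeonhole argument
for termination, which also gives a quadratic bound on the nesting of fixed
points in place of an exponential one. No typing system enters the proof.
\end{abstract}

\section{Introduction}\label{sec:intro}

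Bottom-up proof search in intuitionistic implicational logic may run forever
without meeting the same sequent twice, because it may keep assuming new copies
of formulas it has already assumed. If provability is the only concern, the
copies can be ignored. If one wants to describe all proofs, they cannot, since
different copies of a hypothesis give different lambda-terms. A finite
description of the search must therefore close a cycle between two sequents that
are not equal, and say how the additional copies are to be used.

Esp\'{\i}rito Santo, Matthes and Pinto \cite{EMP13,EMP21} gave such a
description for the cut-free sequent calculus $\mathit{LJT}$ \cite{Herbelin}
with atomic axioms. To a sequent $\sigma$ they associate a possibly infinite
term $\cS(\sigma)$, which records every choice available in the search, and a
finite term $\cF(\sigma)$ with formal fixed points. The interpretation
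$\interp{\cdot}{}$ of finite terms supplies the additional copies through
\emph{decontraction}. Their main result is the equivalence theorem
\cite[Theorem~2]{EMP21}:\footnote{Numbers refer to the arXiv text of
\cite{EMP21}. The interpretation is the one called general-purpose there and
written $[\![\cdot]\!]^g$.}
\[
  \interp{\cF(\sigma)}{}=\cS(\sigma)\qquad\text{for every sequent $\sigma$.}
\]

We prove this theorem (Theorem~\ref{thm:equiv} below) for the same $\cS$, $\cF$
and $\interp{\cdot}{}$, together with the facts it presupposes: that the
recursion defining $\cF$ terminates, and that its result has an interpretation.
The proof differs from that of \cite{EMP21} in three ways.
\begin{enumerate}
\item The effect of decontraction on solution spaces is obtained there from
  three coinductive proofs and the auxiliary notion of a maximally decontracted
  forest. These serve to exchange one decontraction operator for another under
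  a lambda-abstraction. We keep the operator fixed and let the rest of the
  context vary. No exchange is then needed, and the two sides of the desired
  identity satisfy the same defining equations.
\item Termination is obtained there by three successive reductions to special
  lists of fixed-point variables, followed by a measure on such lists. We count
  the sequents along one branch, with no assumption on the list.
\item That $\cF(\sigma)$ has an interpretation is deduced there from five
  results about a typing system. Here it is a short step in the induction that
  computes the interpretation.
\end{enumerate}
The concluding step, which recognizes a solution space as the unique solution of
a fixed-point equation, is taken over from \cite{EMP13,EMP21}.

Section~\ref{sec:background} defines solution spaces, and
Section~\ref{sec:decontraction} treats decontraction.
Section~\ref{sec:finitary} defines the finitary representation and proves the
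theorem. Section~\ref{sec:final} compares the proof with earlier ones. All
definitions are those of \cite{EMP21}; none of the lemmas of that paper is used.

\section{Background}\label{sec:background}

\subsection{Formulas, contexts and sequents}

Formulas $A,B,C$ are generated from atoms $p,q$ by implication $\impl$. Each
formula has exactly one presentation $A_1\impl\cdots\impl A_n\impl p$ with
$n\geq0$, abbreviated $\vec A\impl p$. A \emph{context} $\Gamma$ is a finite
function from variables to formulas, seen as a set of declarations $x:A$. We
write $\dom(\Gamma)$ for its domain and $|\Gamma|$ for its set of formulas. The
notation $\Gamma,\Theta$ stands for the union of two contexts with disjoint
domains. A \emph{sequent} $\sigma$ is a pair $\seq\Gamma C$. It is \emph{atomic}
if $C$ is an atom, and the letter $\rho$ is reserved for atomic sequents.

\begin{definition}[Inessential extension]
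We write $\Gamma\leq\Gamma'$ when $\Gamma\subseteq\Gamma'$ and
$|\Gamma|=|\Gamma'|$. We write $(\seq\Gamma p)\leq(\seq{\Gamma'}q)$ when
$\Gamma\leq\Gamma'$ and $p=q$.
\end{definition}

\subsection{Coinductive representation of solution spaces}

\emph{Forests} $N$ and \emph{elimination alternatives} $E$ are the finite or
infinite expressions of the grammar
\[
  N ::=_{\mathit{co}} \lambda x^A.N \mid E_1+\cdots+E_n
  \qquad\qquad
  E ::=_{\mathit{co}} x\tuple{N_1,\ldots,N_k}
  \qquad\qquad (n,k\geq0).
\]
Equality is bisimilarity, where bound variables may be renamed and a sum counts
as the \emph{set} of its summands. We use it in the following form.

\medskip\noindent\textbf{Uniqueness principle.}
Consider unknowns $W_i$, for $i$ in some index set, and for each $i$ an equation
of one of the shapes
\[
  W_i=\lambda x^A.W_{i'}
  \qquad\text{or}\qquad
  W_i=\sum_l y_l\tuple{W_{i(l,j)}}_j\enspace.
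\]
If two families of forests $(U_i)_i$ and $(V_i)_i$ both solve these equations,
then $U_i=V_i$ for all $i$. Indeed, the pairs $(U_i,V_i)$, together with the
pairs of corresponding summands, form a bisimulation.

\begin{definition}[Full solution spaces]\label{def:sol}
The forests $\cS(\sigma)$ are determined by
\[
  \sol\Gamma{A\impl B}=\lambda x^A.\sol{\Gamma,x:A}B\enspace,
  \qquad
  \sol\Gamma p=\sum_{(y:\vec B\impl p)\in\Gamma}y\tuple{\sol\Gamma{B_j}}_j\enspace,
\]
where $x$ is any variable outside $\dom(\Gamma)$.
\end{definition}

The two equations describe the two steps of the search. An implication is proved
by assuming its premise. An atom $p$ is proved by choosing a hypothesis that ends
in $p$ and proving the premises of that hypothesis.

\section{Decontraction}\label{sec:decontraction}

When $\Gamma\leq\Gamma'$, decontraction offers each new variable of $\Gamma'$ as
an alternative wherever a variable of $\Gamma$ with the same type is used.

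\begin{definition}[Decontraction]\label{def:dec}
For $\Gamma\leq\Gamma'$, the operation $D=[\Gamma'/\Gamma]$ is given
corecursively by
\begin{align*}
  D(\lambda x^A.N)&=\lambda x^A.DN &&\text{with $x\notin\dom(\Gamma')$,}\\
  D(E_1+\cdots+E_n)&=DE_1+\cdots+DE_n\enspace,\\
  D(y\tuple{N_j}_j)&=y\tuple{DN_j}_j &&\text{if $y\notin\dom(\Gamma)$,}\\
  D(y\tuple{N_j}_j)&=y\tuple{DN_j}_j+
     \sum_{(w:A)\in\Gamma'\setminus\Gamma}w\tuple{DN_j}_j
     &&\text{if $(y:A)\in\Gamma$.}
\end{align*}
For $\rho=(\seq\Gamma p)$ and $\rho'=(\seq{\Gamma'}p)$, the same operation is
written $[\rho'/\rho]$.
\end{definition}

In a solution space, the arguments of a head variable depend on its type and not
on its name. This is the reason for the next lemma. Note that the context
$\Theta$ does not appear in the operator.

\begin{lemma}[Decontraction under further hypotheses]\label{lem:dec}
Let $\Gamma\leq\Gamma'$. For every formula $C$ and every context $\Theta$ with
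$\dom(\Theta)\cap\dom(\Gamma')=\emptyset$,
\[
  [\Gamma'/\Gamma]\,\sol{\Gamma,\Theta}C=\sol{\Gamma',\Theta}C\enspace.
\]
In particular, $[\rho'/\rho]\,\cS(\rho)=\cS(\rho')$ whenever $\rho\leq\rho'$.
\end{lemma}

\begin{proof}
Fix $\Gamma$ and $\Gamma'$, and view both sides as families indexed by
$(\Theta,C)$. By Definition~\ref{def:sol}, the right-hand side solves
\begin{align}
  W(\Theta,A\impl B)&=\lambda x^A.W((\Theta,x:A),B)\enspace,\label{eq:abs}\\
  W(\Theta,p)&=\sum_{(w:\vec B\impl p)\in\Gamma',\Theta}
                w\tuple{W(\Theta,B_j)}_j\enspace,\label{eq:sum}
\end{align}
where $x$ is chosen outside $\dom(\Gamma',\Theta)$. By the uniqueness principle,
it suffices that the left-hand side, call it $U(\Theta,C)$, solves these
equations too.

Equation~\eqref{eq:abs} holds because $[\Gamma'/\Gamma]$ commutes with
$\lambda x^A$. As for~\eqref{eq:sum}, Definitions~\ref{def:sol}
and~\ref{def:dec} show that $U(\Theta,p)$ is the sum of the following
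alternatives $w\tuple{U(\Theta,B_j)}_j$:
\begin{itemize}
\item those with $(w:\vec B\impl p)\in\Gamma,\Theta$, since every head is kept;
\item those with $(w:\vec B\impl p)\in\Gamma'\setminus\Gamma$, provided that some
  $y$ has type $\vec B\impl p$ in $\Gamma$.
\end{itemize}
The proviso always holds, since $|\Gamma'|=|\Gamma|$. Hence the set of summands
is the one in~\eqref{eq:sum}.
\end{proof}

\begin{example}\label{ex:three}
Let $\Gamma=\{f:(p\impl p)\impl p,\ x:p\}$ and $\Gamma'=\Gamma,y:p$. Then
\begin{align*}
  \sol\Gamma p&=x+f\tuple{\lambda z^p.\,x+z+f\tuple{\cdots}}\enspace,\\
  [\Gamma'/\Gamma]\,\sol\Gamma p
     &=x+y+f\tuple{\lambda z^p.\,x+y+z+f\tuple{\cdots}}\enspace.
\end{align*}
Below $\lambda z^p$ we find $[\Gamma'/\Gamma]\,\sol{\Gamma,z:p}p$, which the
lemma covers with $\Theta=\{z:p\}$. A coinduction restricted to empty $\Theta$
has to change the operator to $[\Gamma',z:p\,/\,\Gamma,z:p]$ at this point. That
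needs a justification, because the two operators differ: the first sends the
forest $z$ to $z$, and the second sends it to $z+y$.
\end{example}

\section{A finitary system for solution spaces}\label{sec:finitary}

\subsection{Finitary forests and their interpretation}

\emph{Finitary forests} and their elimination alternatives are the finite
expressions of the grammar
\[
  M ::= \lambda x^A.M \mid \gfp X^\rho.E_1+\cdots+E_n \mid X^\rho
  \qquad\qquad
  E ::= x\tuple{M_1,\ldots,M_k}\enspace,
\]
where $X,Y$ range over \emph{fixed-point variables} and sums are again sets. The
binder $\gfp X^\rho$ captures every $X^{\rho'}$ with $\rho\leq\rho'$. An
expression is \emph{closed} if no fixed-point variable is free in it. It is
\emph{well-bound} if, in each subterm $\gfp X^\rho.\sum_iE_i$, every
$X^{\rho'}$ that is free in some $E_i$ satisfies $\rho\leq\rho'$.

An \emph{environment} $\xi$ maps finitely many annotated variables $X^\rho$,
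with distinct names $X$, to forests. It is \emph{admissible} for an expression
$T$ if, for each $X^{\rho'}$ free in $T$, its domain contains an $X^\rho$ with
$\rho\leq\rho'$.

\begin{definition}[Interpretation]\label{def:interp}
For $T$ well-bound and $\xi$ admissible for $T$, define $\interp T\xi$ by
recursion on $T$:
\begin{align*}
  \interp{X^{\rho'}}\xi&=[\rho'/\rho]\,\xi(X^\rho)\quad
      \text{where $X^\rho\in\dom(\xi)$,}
  &\interp{\lambda x^A.M}\xi&=\lambda x^A.\interp M\xi\enspace,\\
  \interp{\gfp X^\rho.{\textstyle\sum_i}E_i}\xi
     &=\nu N.{\textstyle\sum_i}\interp{E_i}{\xi\cup[X^\rho\mapsto N]}\enspace,
  &\interp{x\tuple{M_j}_j}\xi&=x\tuple{\interp{M_j}\xi}_j\enspace.
\end{align*}
Here $\nu N.\Phi(N)$ is the unique forest $N$ with $N=\Phi(N)$. An empty
environment is omitted.
\end{definition}

The use of $\nu$ is legitimate for the usual reason. Count an abstraction as one
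level of a forest, and a sum together with its head variables as one level.
Decontraction computes the top $d$ levels of its result from the top $d$ levels
of its argument. By induction on $T$, the top $d$ levels of $\interp T\xi$
therefore depend only on the top $d$ levels of the values of $\xi$. As each
$E_i$ starts with a head variable, the top $d+1$ levels of $\Phi(N)$ depend only
on the top $d$ levels of $N$. So $N=\Phi(N)$ determines exactly one forest, level
by level.

\subsection{Finitary representation of solution spaces}

Let $\Xi$ range over finite lists of entries $X:\rho$ with distinct names $X$.
Such a list records the sequents to which the search may return.

\begin{definition}[Finitary representation]\label{def:fin}
Given $\sigma=(\seq\Gamma{\vec A\impl p})$ and $\Xi$, choose distinct variables
$\vec z$ that are declared neither in $\Gamma$ nor in a sequent of $\Xi$. Put
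$\Delta=\Gamma,\vec z:\vec A$ and $\rho=(\seq\Delta p)$. Then
$\cF(\sigma;\Xi)=\lambda\vec z:\vec A.\,M$, where $M$ is as follows.
\begin{enumerate}
\item[(a)] If $\Xi$ has an entry $X:\rho_0$ with $\rho_0\leq\rho$, take the last
  such entry and let $M=X^\rho$.\footnote{For $\rho_0=(\seq\Theta q)$, the test
  in \cite[Definition~12]{EMP21} is that $q=p$, $\Theta\subseteq\Gamma$ and
  $|\Theta|=|\Delta|$. This is the same test: $\Theta$ declares none of the
  $\vec z$, so $\Theta\subseteq\Gamma$ iff $\Theta\subseteq\Delta$.}
\item[(b)] Otherwise, take a name $Y$ that is not in $\Xi$ and let
  \[
    M=\gfp Y^\rho.\sum_{(y:\vec B\impl p)\in\Delta}
        y\tuple{\cF(\seq\Delta{B_j};\,\Xi,Y:\rho)}_j\enspace.
  \]
\end{enumerate}
When $\Xi$ is empty, we write $\cF(\sigma)$.
\end{definition}

\begin{lemma}[Termination]\label{lem:term}
Let the formulas of $\sigma$ have $s$ distinct subformulas in all, $a$ of which
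are atoms. For every $\Xi$, the computation of $\cF(\sigma;\Xi)$ terminates, and
it nests at most $a(s+1)$ uses of clause~(b).
\end{lemma}

\begin{proof}
Take a chain of calls that starts with $\cF(\sigma;\Xi)$, in which every call
uses clause~(b) and is issued by its predecessor. Let
$\rho_i=(\seq{\Delta_i}{p_i})$ be the sequent that the $i$-th call appends to the
list. Calls only take formulas apart and enlarge contexts, so $\rho_i$ consists
of subformulas of $\sigma$, and $\Delta_1\subseteq\Delta_2\subseteq\cdots$.

Label the $i$-th call with $p_i$ and the cardinality of $|\Delta_i|$. There are
at most $a(s+1)$ labels. If calls $i<j$ had the same label, the inclusion
$|\Delta_i|\subseteq|\Delta_j|$ would be an equality, and so $\rho_i\leq\rho_j$.
But $\rho_i$ is in the list passed to call $j$, which would then use clause~(a).
Hence the chain has at most $a(s+1)$ members. As each call issues finitely many
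calls, the computation is finite.
\end{proof}

\subsection{Equivalence of the two representations}

Let $\xi_\Xi$ be the environment that maps $X^\rho$ to $\cS(\rho)$ for each entry
$X:\rho$ of $\Xi$.

\begin{theorem}[Equivalence]\label{thm:equiv}
For all $\sigma$ and $\Xi$, the finitary forest $\cF(\sigma;\Xi)$ is well-bound,
$\xi_\Xi$ is admissible for it, and
\[
  \interp{\cF(\sigma;\Xi)}{\xi_\Xi}=\cS(\sigma)\enspace.
\]
In particular, $\cF(\sigma)$ is closed and $\interp{\cF(\sigma)}{}=\cS(\sigma)$.
\end{theorem}

\begin{proof}
We argue by induction on the computation of $\cF(\sigma;\Xi)$, which is finite by
Lemma~\ref{lem:term}. In the notation of Definition~\ref{def:fin},
\[
  \cF(\sigma;\Xi)=\lambda\vec z:\vec A.\,M
  \qquad\text{and}\qquad
  \cS(\sigma)=\lambda\vec z:\vec A.\,\cS(\rho)\enspace.
\]
So we must show that $M$ is well-bound, that $\xi_\Xi$ is admissible for $M$, and
that $\interp M{\xi_\Xi}=\cS(\rho)$.

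Case (a). The term $M=X^\rho$ has no binder, and $\xi_\Xi$ is admissible because
$\rho_0\leq\rho$. Lemma~\ref{lem:dec} gives
$\interp M{\xi_\Xi}=[\rho/\rho_0]\,\cS(\rho_0)=\cS(\rho)$.

Case (b). Let $\Xi'=\Xi,Y:\rho$, so that
$\xi_{\Xi'}=\xi_\Xi\cup[Y^\rho\mapsto\cS(\rho)]$. By the induction hypothesis,
the arguments $\cF(\seq\Delta{B_j};\Xi')$ are well-bound and $\xi_{\Xi'}$ is
admissible for them. For their free variables named $Y$, admissibility says that
the annotation is $\geq\rho$; thus they are captured, and $M$ is well-bound. For
the other free variables, it says that $\xi_\Xi$ is admissible for $M$. The
induction hypothesis also gives
\[
  \sum_{(y:\vec B\impl p)\in\Delta}
     y\bigl\langle\interp{\cF(\seq\Delta{B_j};\Xi')}
                         {\xi_\Xi\cup[Y^\rho\mapsto\cS(\rho)]}\bigr\rangle_j
  =\sum_{(y:\vec B\impl p)\in\Delta}y\tuple{\sol\Delta{B_j}}_j
  =\cS(\rho)\enspace.
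\]
So $\cS(\rho)$ solves the equation whose unique solution is $\interp M{\xi_\Xi}$.

Finally, for empty $\Xi$, admissibility of the empty environment means that
$\cF(\sigma)$ is closed.
\end{proof}

\begin{example}[Example~\ref{ex:three} continued]
Let $A=(p\impl p)\impl p$. Then
\[
  \cF(\seq{}{A\impl p})=\lambda f^A.\,\gfp X^{\seq{f:A}p}.\,
     f\bigl\langle\lambda x^p.\,\gfp Y^{\seq\Gamma p}.\,
        x+f\tuple{\lambda y^p.\,Y^{\seq{\Gamma'}p}}\bigr\rangle\enspace.
\]
The inner fixed point denotes the solution of
$N=x+f\tuple{\lambda y^p.[\Gamma'/\Gamma]N}$. For $N=\sol\Gamma p$,
Lemma~\ref{lem:dec} turns this equation into the one that defines
$\sol\Gamma p$.
\end{example}

\subsection{Typing of the finitary representation}

The proof of the equivalence theorem is complete. In \cite{EMP21} the
representing term is moreover typable, by the rules of Figure~\ref{fig:typing}.
We did not need this, but it can be read off Definition~\ref{def:fin}.

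\begin{figure}[htb]
\caption{Typing rules for finitary forests}\label{fig:typing}
\begin{gather*}
  \frac{(X:\rho)\in\Xi\qquad\rho\leq\rho'=(\seq\Theta p)\qquad\Theta\subseteq\Gamma}
       {\judge\Xi\Gamma{X^{\rho'}}p}
  \qquad
  \frac{\judge\Xi{\Gamma,x:A}MB}{\judge\Xi\Gamma{\lambda x^A.M}{A\impl B}}\\[2ex]
  \frac{\forall i,\ \judge{\Xi,X:\rho}\Gamma{E_i}p\quad
        \rho=(\seq\Theta p)\quad\Theta\subseteq\Gamma}
       {\judge\Xi\Gamma{\gfp X^\rho.\sum_iE_i}p}
  \qquad
  \frac{(y:\vec B\impl p)\in\Gamma\quad\forall j,\ \judge\Xi\Gamma{M_j}{B_j}}
       {\judge\Xi\Gamma{y\tuple{M_j}_j}p}
\end{gather*}
\end{figure}

\begin{proposition}[Typability]
For all $\Xi$, $\Gamma$ and $C$, the judgement
$\judge\Xi\Gamma{\cF(\seq\Gamma C;\Xi)}C$ is derivable.
\end{proposition}

\begin{proof}
As in \cite{EMP21}, use induction on the computation. By the abstraction rule,
it suffices to derive $\judge\Xi\Delta Mp$. In case~(a), this is the rule for
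fixed-point variables with $\Theta=\Delta$. In case~(b), apply the
$\mathsf{gfp}$ rule with $\Theta=\Delta$, and then the application rule to each
summand. The remaining premises are the induction hypotheses.
\end{proof}

\section{Final remarks}\label{sec:final}

\textbf{Contribution.} The proof of the equivalence theorem in \cite{EMP21}
rests on ten auxiliary results. The table shows what takes their place.
\begin{center}
\begin{tabular}{lll}
\hline
Task & In \cite{EMP21} & Here\\
\hline
Exchange of decontraction operators & Lemmas 10, 12; Corollary 1 & not needed\\
Decontraction of solution spaces & Lemma 13 & Lemma~\ref{lem:dec}\\
Termination of $\cF$ & Lemma 24 & Lemma~\ref{lem:term}\\
Well-boundness and admissibility & Lemmas 17, 18, 25; Corollaries 2, 3
   & within Theorem~\ref{thm:equiv}\\
\hline
\end{tabular}
\end{center}
Both remaining lemmas are stronger than the ones they replace. Lemma~13 of
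\cite{EMP21} is the case of Lemma~\ref{lem:dec} in which $\Theta$ is empty. The
exchange of operators,
\[
  [\Gamma',\Theta/\Gamma,\Theta]\,\sol{\Gamma,\Theta}C
  =[\Gamma'/\Gamma]\,\sol{\Gamma,\Theta}C\enspace,
\]
was a prerequisite and is now a consequence, since by Lemma~\ref{lem:dec} each
side equals $\sol{\Gamma',\Theta}C$. Lemma~\ref{lem:term} bounds the nesting of
fixed points in $\cF(\sigma)$ by $a(s+1)$, where the measure of \cite{EMP21}
gives $a\cdot2^s$. This is a bound on the depth of the term, not on its size.

\medskip\noindent
\textbf{Related work.} A footnote to Corollary~1 of \cite{EMP21} observes that
the exchange of operators could be proved without maximal decontraction, by a
coinduction on a statement with one more context. That route still establishes
the exchange first and Lemma~13 by a second coinduction. We use the same device
of an additional context, but in the statement of Lemma~13 itself, which makes
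the exchange unnecessary.

The workshop paper \cite{EMP13} proves its analogue of Lemma~13 by a single
bisimulation, but for a different operation. Its co-contraction enlarges both
contexts at each abstraction and saturates all sums, so that even
$[\Gamma/\Gamma]$ is not the identity. The equivalence theorem of \cite{EMP13}
thus concerns another interpretation of finitary forests. The same paper states,
as an illustration and with the proof omitted, an identity for splitting one
variable into two, by an operator that does not mention the surrounding context.
That identity is the closest precursor of Lemma~\ref{lem:dec} known to us.

A short equivalence proof is given in \cite{EMP19} for a simplified semantics,
which interprets $X^\rho$ as $\cS(\rho)$ by definition and ignores the binder
$\mathsf{gfp}$. This does not by itself show that unfolding the finite term
produces the solution space. To return to the semantics of
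Definition~\ref{def:interp}, \cite{EMP19} invokes the identity
$[\rho'/\rho]\,\cS(\rho)=\cS(\rho')$, which it quotes from the earlier work.

The counting in Lemma~\ref{lem:term} is not new. That growing contexts allow only
quadratically many essentially different sequents on a branch is the familiar
reason why inhabitation of simple types is decidable in polynomial space; see,
e.\,g., \cite{Urzyczyn}. We have only applied it to $\cF$.

\medskip\noindent
\textbf{Future work.} Lemma~\ref{lem:dec} uses little about implication: it
needs that the alternatives contributed by a hypothesis depend only on its
formula, apart from the name of the head. It would be natural to try the same
argument for the polarized logic of \cite{EMP20}. We have not done so here.

\begin{thebibliography}{EMP21b}

\bibitem[EMP13]{EMP13}
J.~Esp\'{\i}rito Santo, R.~Matthes and L.~Pinto.
A coinductive approach to proof search.
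In \emph{Fixed Points in Computer Science (FICS 2013)}, EPTCS 126, 2013.
arXiv:1309.0892.

\bibitem[EMP19]{EMP19}
J.~Esp\'{\i}rito Santo, R.~Matthes and L.~Pinto.
Inhabitation in simply typed lambda-calculus through a lambda-calculus for proof
search. \emph{Mathematical Structures in Computer Science} 29, 2019.
arXiv:1604.02086.

\bibitem[EMP21a]{EMP21}
J.~Esp\'{\i}rito Santo, R.~Matthes and L.~Pinto.
A coinductive approach to proof search through typed lambda-calculi.
\emph{Annals of Pure and Applied Logic} 172, 2021. arXiv:1602.04382.

\bibitem[EMP21b]{EMP20}
J.~Esp\'{\i}rito Santo, R.~Matthes and L.~Pinto.
Coinductive proof search for polarized logic with applications to full
intuitionistic propositional logic.
In \emph{TYPES 2020}, LIPIcs, article~4, 2021.
Extended version: arXiv:2007.16161.

\bibitem[Her95]{Herbelin}
H.~Herbelin.
A $\lambda$-calculus structure isomorphic to Gentzen-style sequent calculus
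structure. In \emph{Computer Science Logic (CSL '94)}, LNCS 933, Springer, 1995.

\bibitem[Urz97]{Urzyczyn}
P.~Urzyczyn.
Inhabitation in typed lambda-calculi (a syntactic approach).
In \emph{Typed Lambda Calculi and Applications (TLCA '97)}, LNCS 1210, Springer,
1997.

\end{thebibliography}

\end{document}
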